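\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

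\begin{document}

\title{Direct summands of pretty clean modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a converse to the theorem of Herzog and Popescu that pretty clean modules with Cohen-Macaulay factors are sequentially Cohen-Macaulay: over a regular ring, local or graded, every sequentially Cohen-Macaulay module is a direct summand of a pretty clean module, and all additional factors can be taken to be complete intersections. We also construct clean rings defined by monomial ideals whose multicomplexes are not shellable.
\end{abstract}

\section*{Introduction}

Let $R$ be a Noetherian local ring or a standard graded algebra over a field $K$, and let $M$ be a finitely generated (graded) $R$-module. Consider a prime filtration
\[
\cF\colon\ 0=M_0\subset M_1\subset\cdots\subset M_r=M,\qquad M_i/M_{i-1}\cong R/P_i,
\]
and put $\Supp(\cF)=\{P_1,\ldots,P_r\}$. The filtration is \emph{clean} if there are no proper inclusions among the $P_i$, and \emph{pretty clean} if $P_i\subsetneq P_j$ can happen only for $i>j$. A module with such a filtration is given the same name. The first notion is due to Dress \cite{D}, who proved that a Stanley-Reisner ring $K[\Delta]$ is clean exactly when $\Delta$ is shellable. The second is due to Herzog and Popescu \cite{HP}. A pretty clean filtration satisfies $\Supp(\cF)=\Ass(M)$, see \cite[Corollary 3.6]{HP}.

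The main algebraic result of Herzog and Popescu \cite[Theorem 4.1]{HP} is the following: if $R$ is Cohen-Macaulay with a canonical module, $M$ is pretty clean, and $R/P$ is Cohen-Macaulay for all $P\in\Ass(M)$, then $M$ is sequentially Cohen-Macaulay. The literal converse is false, as any Cohen-Macaulay complex which is not shellable shows. The converses we know of concern special monomial ideals, for instance those in at most three variables \cite{SJ} and the Cohen-Macaulay ones of dimension two \cite{P}; the survey \cite{CDSS} records only the original implication. In this paper we show that the implication becomes an equivalence once direct summands are admitted.

\begin{Main}
Let $R$ be a regular local ring or a polynomial ring over a field, and let $M$ be a finitely generated (graded) $R$-module such that $R/P$ is Cohen-Macaulay for all $P\in\Ass(M)$. Then $M$ is sequentially Cohen-Macaulay if and only if $M$ is a direct summand of a (graded) pretty clean module $N$ such that $R/P$ is Cohen-Macaulay for all $P\in\Ass(N)$.
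\end{Main}

There is no restriction on the characteristic or on the residue field. The module $N$ can be chosen with at most one new associated prime in each dimension, and this prime is a complete intersection. The statement is sharp in three respects. The assumption on $\Ass(M)$ is forced, because $\Ass(M)\subset\Ass(N)$. Among Cohen-Macaulay domains the theorem holds only for the regular ones (Proposition \ref{regular}). Finally, one cannot require $\Ass(N)=\Ass(M)$ (Example \ref{segre}).

The paper is organized as follows. In Section 1 we prove the ``if'' part with no assumption on $R$, thereby removing the Cohen-Macaulay hypothesis and the canonical module from \cite[Theorem 4.1]{HP}. This is the easy direction.

Section 2 contains an explicit construction (Lemma \ref{key}) which realizes a module as a direct summand of a module with four prescribed factors. Modules have been built from simpler ones by extensions, direct summands and syzygies in the work of Takahashi \cite{T1,T2}. For our purpose it is essential that only extensions and direct summands are used. In Section 3 we find the prime ideal to which the construction is applied, and in Section 4 we prove the theorem and discuss its sharpness.

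In Section 5 we turn to multigraded modules over a polynomial ring, where more is true: $M$ is sequentially Cohen-Macaulay if and only if $M\oplus E$ is multigraded pretty clean for some multigraded pretty clean module $E$ (Corollary \ref{multi}). We do not know whether the complement can always be chosen pretty clean in the theorem above. The idea of repairing a combinatorial defect by enlarging the object also appears in the partition extenders of Doolittle, Goeckner and Lazar \cite{DGL}, and in the observation of Ichim and Zarojanu \cite{IZ} that adding a direct summand can raise the Stanley depth. Filtrations of another kind, again taken up to free summands, are used by Somasundaram \cite{So} to study the Gorenstein linkage of Cohen-Macaulay ideals.

The last section concerns two further results of Herzog and Popescu. If $I$ is a monomial ideal in a polynomial ring $S$, then $S/I$ is multigraded pretty clean if and only if the multicomplex of $I$ is shellable \cite[Theorem 10.5]{HP}, and in this case $S/I$ satisfies Stanley's conjecture \cite[Theorem 6.5]{HP}. We show that both statements become false if ``multigraded'' is replaced by ``graded'', and that pretty cleanness of $S/I$ may depend on the characteristic of $K$ (Corollary \ref{counter}).

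\section{Pretty clean modules over arbitrary rings}

Throughout, $(R,\mm)$ is a Noetherian local ring or a standard graded $K$-algebra with graded maximal ideal $\mm$, and modules are finitely generated. In the graded case all modules, ideals, elements and maps are homogeneous, and we usually do not distinguish between a module and its shifts. We write CM for Cohen-Macaulay, and refer to \cite{BH} for the standard facts on depth and duality.

A module is \emph{sequentially CM} if it has a finite filtration whose factors are CM of strictly increasing dimensions. Let $D_i(M)$ be the largest submodule of $M$ of dimension $\leq i$, with $D_{-1}(M)=0$. By results of Schenzel \cite{Sc} (see \cite[Proposition 1.1 and Corollary 2.7]{HP}), the associated primes of $D_i(M)/D_{i-1}(M)$ are the $P\in\Ass(M)$ with $\dim R/P=i$, and $M$ is sequentially CM if and only if each of these factors is zero or CM.

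We call a prime filtration \emph{ordered} if $\dim R/P_1\leq\cdots\leq\dim R/P_r$. An ordered filtration is pretty clean, and it is clean if all these dimensions are equal. The next proof is an algebraic form of the rearrangement lemma for shellings of Bj\"orner and Wachs \cite{BW}.

\begin{Theorem}\label{easy}
Let $N$ be a pretty clean $R$-module such that $R/P$ is CM for all $P\in\Ass(N)$. Then $N$ has an ordered prime filtration, and every direct summand of $N$ is sequentially CM.
\end{Theorem}

\begin{proof}
Take a pretty clean filtration $0=N_0\subset\cdots\subset N_r=N$, and suppose that two consecutive primes $P=P_j$ and $Q=P_{j+1}$ satisfy $\dim R/P>\dim R/Q$. Then $P\not\subset Q$, so that
\[
\dim R/(P+Q)\leq\dim R/Q-1\leq\dim R/P-2.
\]
Since $R/P$ is CM, this gives $\grade(Q,R/P)\geq2$, and hence $\Ext^1_R(R/Q,R/P)=0$. Thus $N_{j+1}/N_{j-1}\cong R/P\oplus R/Q$, and by changing $N_j$ we can interchange the two factors. The new filtration is pretty clean because $Q\not\subset P$. After finitely many such steps the filtration is ordered.

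An extension of CM modules of dimension $i$ is CM of dimension $i$. Collecting the factors of equal dimension, we see that $N$ is sequentially CM. If $N=M\oplus M'$, then $D_i(N)=D_i(M)\oplus D_i(M')$. So $D_i(M)/D_{i-1}(M)$ is a direct summand of $D_i(N)/D_{i-1}(N)$, and is therefore zero or CM.
\end{proof}

\section{Filtrations and direct summands}

Let $\cG$ be a set of modules. We say that a module is \emph{filtered by $\cG$} if it has a finite filtration all of whose non-zero factors are isomorphic to members of $\cG$. We denote by $\langle\cG\rangle$ the class of direct summands of such modules. This class is closed under direct summands. It is also closed under extensions: if $0\to A\to B\to C\to0$ is exact and $A\oplus A'$ and $C\oplus C'$ are filtered by $\cG$, then so is $B\oplus A'\oplus C'$.

\begin{Lemma}\label{key}
Let $U\subset W\subset V$ be $R$-modules, and let $t\in R$ be a non-zerodivisor on $V$ with $tV\subset W$. Then $V/U$ is a direct summand of a module $Z$ which has a filtration with the four factors
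\[
W/U,\qquad V/tV,\qquad U/tU,\qquad W/U.
\]
\end{Lemma}

\begin{proof}
Let $X=V\oplus W\oplus W$, where in the graded case the last summand is $W(\deg t)$. Set $Z=X/L$, where
\[
L=\{(tv+u',\ u-tv,\ tu')\colon v\in V,\ u,u'\in U\}.
\]
The map $X\to V/U$, $(a,b,c)\mapsto a+b+U$, vanishes on $L$. The map $V\to X$, $v\mapsto(v,0,tv)$, sends $U$ into $L$. We obtain maps $V/U\to Z\to V/U$ whose composition is the identity.

Now filter $Z$ by the images of
\[
X_1=0\oplus W\oplus0,\qquad X_2=V\oplus W\oplus0,\qquad X_3=V\oplus W\oplus U,\qquad X.
\]
Since $t$ is a non-zerodivisor on $V$, we have
\[
L\cap X_2=\{(tv,u-tv,0)\colon v\in V,\ u\in U\}\quad\text{and}\quad L\cap X_1=0\oplus U\oplus0.
\]
Hence the first two factors are $W/U$ and $V/tV$. Moreover $L\subset X_3$ and $X_2+L=V\oplus W\oplus tU$. Hence the last two factors are $U/tU$ and $W/U$.
\end{proof}

When $W=U$ and both $U$ and $V$ are free, the inclusion $\varphi\colon U\to V$ is part of a matrix factorization $(\varphi,\psi)$ of $t$ in the sense of Eisenbud \cite{E}. In this case the lemma amounts to the equivalence of the matrices
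$\left(\begin{smallmatrix}t&\varphi\\0&t\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}\varphi&0\\0&t\psi\end{smallmatrix}\right)$.

\begin{Proposition}\label{perfect}
Let $x_1,\ldots,x_c\in\mm$ be an $R$-regular sequence which annihilates $M$, and assume that $\pd_RM\leq c$. Then $M\in\langle R/(x_1,\ldots,x_c)\rangle$.
\end{Proposition}

\begin{proof}
We use induction on $c$. If $c=0$, then $M$ is free. For $c>0$ set $A=R/(x_1,\ldots,x_{c-1})$ and $t=x_c$, and write $M=V/U$ with $V$ a free $A$-module. Since $\pd_RA=c-1$, we have $\pd_RU\leq c-1$. By induction $U$ is a direct summand of an $R$-module $Y$ filtered by $A$. As $t$ is a non-zerodivisor on $A$, the module $Y/tY$ is filtered by $A/tA$. Therefore $U/tU$ belongs to $\langle A/tA\rangle$, and so does $V/tV$. Now apply Lemma \ref{key} with $W=U$.
\end{proof}

We say that $R$ is \emph{regular} if it is a regular local ring or a polynomial ring over $K$. A \emph{complete intersection prime} is a prime ideal generated by a regular sequence.

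\begin{Corollary}\label{ci}
Let $R$ be regular and $Q$ a complete intersection prime. Then every CM module $M$ with $\Ass(M)=\{Q\}$ belongs to $\langle R/Q\rangle$.
\end{Corollary}

\begin{proof}
Let $Q$ be generated by the regular sequence $x_1,\ldots,x_c$. Then $\pd_RM=c$ by the Auslander-Buchsbaum formula, and $x_1^k,\ldots,x_c^k$ annihilate $M$ for some $k$. By Proposition \ref{perfect} we have $M\in\langle R/(x_1^k,\ldots,x_c^k)\rangle$. Lowering one exponent at a time, one sees that $R/(x_1^k,\ldots,x_c^k)$ is filtered by $R/Q$.
\end{proof}

We shall also need that a CM module is clean up to a module of smaller dimension.

\begin{Lemma}\label{sub}
Let $M$ be a CM module of dimension $d$. Then $M$ has a submodule $F$, filtered by $\{R/P\colon P\in\Ass(M)\}$, such that $M/F$ is zero or of dimension $<d$. The same holds for multigraded modules over a polynomial ring, with multigraded submodules and filtrations.
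\end{Lemma}

\begin{proof}
Choose $F$ maximal among the submodules so filtered. Suppose that some $P\in\Ass(M)$ lies in $\Supp(M/F)$. Then $P$ is minimal in $\Supp(M/F)$, so $M/F$ contains a (shifted) copy of $R/P$. Its preimage in $M$ contradicts the maximality of $F$. Hence $\Supp(M/F)$ contains no minimal prime of $M$.
\end{proof}

\section{Complete intersection primes}

In this section $R$ is regular of dimension $n\geq2$. We prove a statement of Bertini type (Proposition \ref{bertini}). We give a direct construction, since we want to allow finite residue fields and mixed characteristic. The first lemma is a version of Davis' prime avoidance for cosets.

\begin{Lemma}\label{avoid}
Let $J$ be an ideal, $\cP$ a finite set of primes different from $\mm$, and $k\geq0$. Let $b\in R$ be such that no $P\in\cP$ contains $(b)+J$. In the graded case assume that $\deg b$ exceeds a suitable bound, which depends only on $J$, $\cP$ and $k$. Then there exists $h\in J\cap\mm^k$, of the same degree as $b$ in the graded case, such that $b+h\notin P$ for all $P\in\cP$.
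\end{Lemma}

\begin{proof}
We may assume that there are no inclusions among the members of $\cP$. For each $P\in\cP$ with $J\not\subset P$ choose $h_P\in J\mm^k\prod_{P'\neq P}P'$ outside $P$. In the graded case, multiply $h_P$ by a power of a linear form outside $P$ so that it has the degree of $b$. Let $h$ be the sum of the $h_P$ over all $P\in\cP$ with $b\in P$.
\end{proof}

\begin{Lemma}\label{point}
Let $0\neq a\in\mm$. Then there is a prime ideal $\pp=(w_1,\ldots,w_{n-1})$ with $\dim R/\pp=1$ and $a\notin\pp$.
\end{Lemma}

\begin{proof}
Let $R$ be local. By prime avoidance we can successively choose $w_i\in\mm$ outside $\mm^2+(w_1,\ldots,w_{i-1})$ and outside the minimal primes of $(a,w_1,\ldots,w_{i-1})$. Then $R/\pp$ is regular of dimension one, and $\pp+(a)$ is $\mm$-primary.

Let $R=K[x_1,\ldots,x_n]$. If $K$ is infinite, take the ideal of a $K$-rational point of projective space at which $a$ does not vanish. If $K$ is finite, choose distinct prime numbers $p_1,\ldots,p_{n-1}>\deg a$, and let $w_i\in K[x_i,x_n]$ be the homogenization of a monic irreducible polynomial in $K[x_i]$ of degree $p_i$. Then $R/\pp$ is a free $K[x_n]$-module with basis the monomials $x_1^{e_1}\cdots x_{n-1}^{e_{n-1}}$, $0\leq e_i<p_i$. In particular $a\notin\pp$. Moreover $R/\pp$ embeds in $(R/\pp)_{x_n}=K'[x_n,x_n^{-1}]$, where $K'$ is a tensor product of field extensions of $K$ of pairwise coprime degrees. Since $K'$ is a field, $\pp$ is prime.
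\end{proof}

\begin{Proposition}\label{bertini}
Let $1\leq d\leq n-1$ and $c=n-d$. Let $\fa$ be an ideal with $\dim R/\fa=d$, and let $\fb=\fa+(s)$ with $s\in\mm$ and $\dim R/\fb=d-1$. Then there exist $f_1,\ldots,f_{c-1}\in\fa$ and $f_c\in\fb$ such that the radical of $(f_1,\ldots,f_c)$ is a complete intersection prime of height $c$.
\end{Proposition}

\begin{proof}
Choose $\pp=(w_1,\ldots,w_{n-1})$ as in Lemma \ref{point} with $\fa\not\subset\pp$, and an element $\ell\in\mm\setminus\pp$, linear in the graded case. We shall construct elements $f_{n-1},\ldots,f_1$, in this order. Write
\[
\fw_i=(w_1,\ldots,w_{i-1})\quad\text{and}\quad\ff_i=(f_{i+1},\ldots,f_{n-1}),
\]
and set $w_0=f_{n-1}$ if $d\geq2$, and $w_0=0$ if $d=1$. Then $w_{i-1}\in\fw_i+\ff_i$ for $1\leq i\leq n-1$. Each $f_i$ will satisfy
\begin{equation}\label{cong}
f_i\equiv b_i \mod \fw_i^2+\ff_i^2,\qquad\text{where}\quad b_i=w_i^{u}+\ell^{v}w_{i-1}.
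\end{equation}
Here $u,v\geq2$ are large integers depending on $i$, chosen in the graded case so that $b_i$ is homogeneous.

Condition (\ref{cong}) implies that $f_i\equiv w_i^u$ modulo $\fw_i+\ff_i$. Hence $\fw_i+\ff_{i-1}$ and $\fw_{i+1}+\ff_i$ have the same radical. Since $\fw_n+\ff_{n-1}=\pp$, we get
\begin{equation}\label{rad}
\sqrt{\fw_{i+1}+\ff_i}=\pp
\end{equation}
as soon as $f_{n-1},\ldots,f_{i+1}$ have been constructed. Consequently a prime $P\neq\mm$ which contains $\fa+\ff_i$ does not contain $(b_i)+\fw_i^2$. Indeed, otherwise $P$ would contain $\fw_i+\ff_i$ and $w_i$, so that $P=\pp$ by (\ref{rad}), whereas $\fa\not\subset\pp$. Thus Lemma \ref{avoid} applies to $b_i$, to $J=\fw_i^2$, and to any finite set of such primes. We distinguish three ranges for $i$.

For $i>c$ choose $f_i\in b_i+\fw_i^2$ outside all minimal primes $\neq\mm$ of $\fb+\ff_i$. After these $d-1$ steps the ideal $\fb+\ff_c$ is $\mm$-primary. It follows that $\dim R/(\fa+\ff_c)\leq1$.

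For $i=c$ pick $k$ with $\mm^k\subset\fb+\ff_c^2$, and take $u,v\geq k$. Choose $h\in\fw_c^2\cap\mm^k$ such that $b_c+h$ lies outside all minimal primes $\neq\mm$ of $\fa+\ff_c$. Since $b_c+h\in\mm^k$, there is $f_c\in\fb$ with $f_c\equiv b_c+h$ modulo $\ff_c^2$. Then $f_c$ avoids the same primes, and so $\fa+\ff_{c-1}$ is $\mm$-primary.

For $i<c$ the ideal $\fa+\ff_i^2$ is $\mm$-primary, so it contains $b_i$ if $u$ and $v$ are large. Choose $f_i\in\fa$ with $f_i\equiv b_i$ modulo $\ff_i^2$.

By (\ref{rad}) the radical of $(f_1,\ldots,f_{n-1})$ is $\pp$. If $d=1$, then $c=n-1$, and we are done. Let $d\geq2$. Since $f_1,\ldots,f_{n-1}$ is a regular sequence, it suffices to show that $Q=(f_1,\ldots,f_c)$ is prime.

Let $P\in\Ass(R/Q)$. Then $\dim R/P=d$, and $\ff_c$ has $d-1$ generators, so $\dim R/(P+\ff_c)\geq1$. The radical of $P+\ff_c$ contains $\pp$, and hence equals $\pp$. Thus all associated primes of $R/Q$ are contained in $\pp$, and $R/Q$ embeds in $(R/Q)_\pp$.

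The elements $w_1,\ldots,w_{n-1}$ give a basis of $\pp R_\pp/\pp^2R_\pp$. By (\ref{cong}), the classes of $f_2,\ldots,f_c$ in this vector space are non-zero multiples of $w_1,\ldots,w_{c-1}$. The class of $f_1$ is a non-zero multiple of that of $w_0=f_{n-1}$, and hence of $w_{n-2}$. As $n-2\geq c$, the classes of $f_1,\ldots,f_c$ are linearly independent. Therefore $(R/Q)_\pp$ is regular, and $R/Q$ is a domain.
\end{proof}

\section{Sequentially Cohen-Macaulay modules are direct summands of pretty clean modules}

We first treat modules with only one non-zero factor in the dimension filtration.

\begin{Theorem}\label{pure}
Let $R$ be regular, and let $M$ be a CM module of dimension $d$. Then there is a complete intersection prime $Q$ with $\dim R/Q=d$ such that $M$ is a direct summand of a module filtered by
\[
\cG=\{R/P\colon P\in\Ass(M)\}\cup\{R/Q\}.
\]
In particular, $M$ is a direct summand of a clean module.
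\end{Theorem}

\begin{proof}
Let $n=\dim R$. If $d=0$, then $M$ has finite length, and if $d=n$, then $M$ is free. In these cases we take $Q=\mm$ and $Q=0$, respectively. So let $1\leq d\leq n-1$, and put $c=n-d$ and $\fa=\Ann(M)$.

Let $F\subset M$ be as in Lemma \ref{sub}. By prime avoidance there is $s\in\mm$ with $sM\subset F$ which lies in no associated prime of $M$. Then $\dim R/(\fa+(s))=d-1$. Proposition \ref{bertini} yields $f_1,\ldots,f_{c-1}\in\fa$ and $t\in\fa+(s)$ such that the radical $Q$ of $(f_1,\ldots,f_{c-1},t)$ is a complete intersection prime of height $c$. In particular these $c$ elements form a regular sequence. Note that $tM\subset F$.

The ring $A=R/(f_1,\ldots,f_{c-1})$ is CM of dimension $d+1$, and $M$ is an $A$-module. Write $M=V/U$ with $V$ a free $A$-module. By the depth lemma $U$ is CM of dimension $d+1$. Since $t$ is a non-zerodivisor on $V$, the modules $V/tV$ and $U/tU$ are CM of dimension $d$, and $Q$ is their only associated prime. By Corollary \ref{ci} both belong to $\langle\cG\rangle$.

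Let $W\subset V$ be the preimage of $F$. Then $tV\subset W$, and $W/U=F$ belongs to $\langle\cG\rangle$ as well. Lemma \ref{key} now shows that $M\in\langle\cG\rangle$. All primes occurring in $\cG$ have dimension $d$, so any module filtered by $\cG$ is clean.
\end{proof}

The next result contains the theorem stated in the introduction. Its first part needs no assumption on the associated primes.

\begin{Theorem}\label{main}
Let $R$ be regular, and let $M$ be an $R$-module. If $M$ is sequentially CM, then $M$ is a direct summand of a pretty clean module $N$ such that $\Ass(N)\setminus\Ass(M)$ consists of complete intersection primes, at most one of each dimension.

If $R/P$ is CM for all $P\in\Ass(M)$, then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $M$ is sequentially CM;
\item[(b)] $M$ is a direct summand of a pretty clean module $N$ such that $R/P$ is CM for all $P\in\Ass(N)$.
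\end{enumerate}
\end{Theorem}

\begin{proof}
Let $M$ be sequentially CM, and set $C_i=D_i(M)/D_{i-1}(M)$. If $C_i\neq0$, then Theorem \ref{pure} provides a module $C_i'$ and a complete intersection prime $Q_i$ such that $C_i\oplus C_i'$ is filtered by $i$-dimensional modules $R/P$ with $P\in\Ass(M)\cup\{Q_i\}$. If $C_i=0$, we put $C_i'=0$. The module $N=M\oplus\bigoplus_iC_i'$ has the filtration by the submodules
\[
D_i(M)\oplus\bigoplus_{j\leq i}C_j',
\]
whose factors are the $C_i\oplus C_i'$. Refining it we obtain an ordered, and hence pretty clean, prime filtration of $N$. Its primes are the $Q_i$ and members of $\Ass(M)$. This proves the first assertion, and also that (a) implies (b). The converse is Theorem \ref{easy}.
\end{proof}

It remains to discuss to what extent Theorem \ref{main} can be improved. First of all, it characterizes regular rings.

\begin{Proposition}\label{regular}
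Let $R$ be a CM domain. If every maximal CM module over $R$ is a direct summand of a pretty clean module, then $R$ is regular.
\end{Proposition}

\begin{proof}
In a pretty clean filtration the prime ideal $0$ can be followed only by $0$. Hence a pretty clean module modulo its torsion submodule is free, and its torsion-free direct summands are free. So all maximal CM modules are free. Applying this to a high syzygy of $R/\mm$, we see that $\pd_RR/\mm<\infty$.
\end{proof}

Secondly, the new associated prime cannot be avoided, even for a module with a single associated prime, of height two.

\begin{Example}\label{segre}
Let $R=K[x_1,x_2,x_3,y_1,y_2,y_3]$, and let $P$ be the ideal of $2$-minors of the matrix with rows $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$. Then $A=R/P$ is a CM domain of dimension $4$. Let $\qq=(x_1,x_2,x_3)$, and let $M$ be the kernel of the map $A^3\to A$ given by $x_1,x_2,x_3$. Since $A/\qq A=K[y_1,y_2,y_3]$ has depth $3$, the module $M$ is CM of dimension $4$, with $\Ass(M)=\{P\}$. We claim that $M$ is not a direct summand of any pretty clean module $N$ with $\Ass(N)=\{P\}$.

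Embed $A$ in $T=K[x_1,x_2,x_3,z]$ by $y_i\mapsto zx_i$, and let $M'$ be the kernel of the map $T^3\to T$ given by $x_1,x_2,x_3$. We have $A_{x_i}=T_{x_i}$ and $M_{x_i}=M'_{x_i}$ for all $i$. So the \v{C}ech complexes of $A$ and $T$, and those of $M$ and $M'$, agree in positive degrees. Since $H^j_\qq(T)=0$ for $j\leq2$, it follows that $H^2_\qq(A)=0$, while
\[
H^2_\qq(M)\cong H^2_\qq(M')\cong H^1_\qq(\qq T)\cong H^0_\qq(T/\qq T)=K[z]\neq0.
\]
A pretty clean module $N$ with $\Ass(N)=\{P\}$ is filtered by $A$, and so $H^2_\qq(N)=0$. This proves the claim. As $H^2_\qq(M)$ is graded, it does not vanish on localizing at $\mm$, and the same example works over $R_\mm$.
\end{Example}

\section{Multigraded modules}

Let $S=K[x_1,\ldots,x_n]$. In this section all modules, maps and filtrations are $\ZZ^n$-graded. The multigraded prime ideals are the ideals $P_G=(x_i\colon i\notin G)$ with $G\subset[n]=\{1,\ldots,n\}$.

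Fix integers $0\leq d\leq n$ and $q\geq1$. Let $J$ be the ideal generated by the monomials $\prod_{i\in H}x_i^q$ with $|H|=d+1$, and set
\[
B=B(d,q)=S/J\quad\text{and}\quad\cG=\{S/P_G(-a)\colon |G|=d,\ a\in\ZZ^n\}.
\]
For $q=1$ the ring $B$ is the Stanley-Reisner ring of the complex $\Sigma$ whose facets are all $d$-subsets of $[n]$. Every multigraded module of dimension at most $d$ is a $B(d,q)$-module for large $q$, because $J$ lies in the $q$-th power of each of its minimal primes.

\begin{Lemma}\label{skeleton}
Let $|G|=d$. Then $P_G/J$ and $B$ are filtered by $\cG$.
\end{Lemma}

\begin{proof}
The lexicographic order is a shelling of $\Sigma$. By symmetry there is a shelling $G_1,\ldots,G_r$ with $G_1=G$. The ideals $P_{G_1}\cap\cdots\cap P_{G_i}$ form a chain from $P_G$ down to $I_\Sigma$ whose factors are multigraded shifts of the $S/P_{G_i}$, see \cite[Proposition 8.2]{HP}.

Extend this chain along the flat homomorphism $S\to S$, $x_i\mapsto x_i^q$, and write $P^{[q]}$ for the extension of $P$. We obtain a chain from $P_G^{[q]}$ down to $J$ whose factors are shifts of the $S/P_{G_i}^{[q]}$. Now for any monomial prime $P$, both $S/P^{[q]}$ and $P/P^{[q]}$ are filtered by shifts of $S/P$. The assertions follow.
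\end{proof}

\begin{Theorem}\label{stable}
Let $M$ be a multigraded CM module of dimension $d$ with $JM=0$. Then there exist $a_1,\ldots,a_m\in\ZZ^n$ such that $M\oplus B(-a_1)\oplus\cdots\oplus B(-a_m)$ is filtered by $\cG$. In particular, this module is multigraded clean.
\end{Theorem}

\begin{proof}
Let $\cS_0$ be the class of $B$-modules $L$ such that $L\oplus E$ is filtered by $\cG$ for some free $B$-module $E$. We have to show that $M\in\cS_0$. The class $\cS_0$ is closed under extensions. Since $B$ is filtered by $\cG$, membership in $\cS_0$ is not affected by adding or removing free summands. Let $\Omega L$ denote a first syzygy of $L$ over $B$; it is unique up to free summands. We may therefore define
\[
\cS_j=\{L\colon\Omega^jL\in\cS_0\}.
\]
By the horseshoe lemma each $\cS_j$ is closed under extensions. If $L\oplus E$ is filtered by $\cG$, then the horseshoe lemma also shows that some syzygy of $L$ is filtered by shifts of the modules $P_G/J$, and hence by $\cG$, by Lemma \ref{skeleton}. Thus $\cS_j\subset\cS_{j+1}$ for all $j$.

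An exact sequence $0\to L'\to L\to L''\to0$ of $B$-modules gives rise to exact sequences
\[
0\to\Omega L''\to L'\oplus E\to L\to0\quad\text{and}\quad0\to\Omega L\to\Omega L''\to L'\to0,
\]
with $E$ free and suitable choices of the syzygies. From these we obtain two rules:
\begin{enumerate}
\item[(i)] if $L\in\cS_j$ and $L''\in\cS_{j+1}$, then $L'\in\cS_j$;
\item[(ii)] if $L'\in\cS_j$ and $L\in\cS_{j+1}$, then $L''\in\cS_{j+1}$.
\end{enumerate}

If $|G|=e\leq d$, then all shifts of $S/P_G$ belong to $\cS_{d-e}$. This is clear for $e=d$. For $e<d$ choose $i\notin G$ and put $H=G\cup\{i\}$. Then $S/P_G$ is the cokernel of the injective map given by multiplication by $x_i$ on $S/P_H$, and the assertion follows from (ii) by descending induction on $e$.

We now claim that every $B$-module $L$ which is CM of dimension $e$ belongs to $\cS_{d-e}$. For $e=d$ this is the theorem. We use induction on $e$. If $e=0$, then $L$ is filtered by shifts of $S/P_\emptyset$, and the claim has just been proved.

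Let $e>0$, and write $(-)^\vee=\Ext^{n-e}_S(-,S)$. This functor is an exact duality on CM modules of dimension $e$. By Lemma \ref{sub} there is an exact sequence $0\to F\to L^\vee\to C\to0$, where $F$ is filtered by shifts of modules $S/P_G$ with $|G|=e$, and $\dim C<e$. By the depth lemma, $C$ is zero or CM of dimension $e-1$. Dualizing, we get an exact sequence of $B$-modules
\[
0\to L\to F^\vee\to\Ext^{n-e+1}_S(C,S)\to0.
\]
Since $(S/P_G)^\vee$ is a shift of $S/P_G$, we have $F^\vee\in\cS_{d-e}$. The module on the right is zero or CM of dimension $e-1$, so it lies in $\cS_{d-e+1}$ by induction. Now (i) gives $L\in\cS_{d-e}$.
\end{proof}

\begin{Corollary}\label{multi}
For a multigraded $S$-module $M$ the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $M$ is sequentially CM;
\item[(b)] there is a multigraded pretty clean module $E$ such that $M\oplus E$ is multigraded pretty clean;
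\item[(c)] $M$ is a direct summand of a multigraded pretty clean module.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a)$\Rightarrow$(b): Apply Theorem \ref{stable} to each non-zero factor $D_i(M)/D_{i-1}(M)$, and let $E$ be the direct sum of the resulting free $B(i,q)$-modules. As in the proof of Theorem \ref{main}, both $E$ and $M\oplus E$ have ordered multigraded prime filtrations.

(b)$\Rightarrow$(c) is obvious, and (c)$\Rightarrow$(a) follows from Theorem \ref{easy}, because each $S/P_G$ is a polynomial ring.
\end{proof}

\section{Clean rings with non-shellable multicomplexes}

For Stanley-Reisner rings it makes no difference whether clean filtrations are required to be multigraded, by the theorem of Dress. We conclude by showing that for arbitrary monomial ideals it does.

Let $I$ be a monomial ideal in a polynomial ring $T$. A \emph{Stanley decomposition} of $T/I$ is a decomposition into finitely many subspaces $uK[Z]$, where $u$ is a monomial, $Z$ is a set of variables, and $uK[Z]$ is free over $K[Z]$. One says that $T/I$ satisfies \emph{Stanley's conjecture} if there is such a decomposition with $|Z|\geq\depth T/I$ for all summands. About multicomplexes we need only \cite[Theorem 10.5]{HP}: the multicomplex of $I$ is shellable if and only if $T/I$ is multigraded pretty clean.

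Let $\Delta$ be a simplicial complex on $[n]$ of dimension $d-1$ which is CM over $K$, and let $B=B(d,1)=S/I_\Sigma$. By Theorem \ref{stable} there are $a_1,\ldots,a_m\in\ZZ^n$ such that $K[\Delta]\oplus\bigoplus_{i=1}^mB(-a_i)$ is multigraded clean. Let $|a_i|$ be the sum of the entries of $a_i$, and choose $k_0\geq1$ such that $k_i=k_0+|a_i|\geq1$ for all $i$. In $T=S[y_0,\ldots,y_m]$ consider the monomial ideal
\[
I=I_\Sigma T+y_0^{k_0}I_\Delta T+(y_iy_j\colon i\neq j)+(y_0^{k_0+1},\ldots,y_m^{k_m+1}).
\]

\begin{Theorem}\label{monomial}
With the notation introduced we have:
\begin{enumerate}
\item[(a)] $T/I$ is graded clean and CM of dimension $d$;
\item[(b)] if the multicomplex of $I$ is shellable, then $\Delta$ is shellable;
\item[(c)] if $T/I$ satisfies Stanley's conjecture, then so does $K[\Delta]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
As an $S$-module, $T/I$ is the direct sum of its components with respect to the multidegree in $y_0,\ldots,y_m$. These are generated by $1$ and the $y_i^j$ with $1\leq j\leq k_i$. The component generated by $y_0^{k_0}$ is isomorphic to $K[\Delta]$, and all others are isomorphic to $B$.

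(a) Let $L\subset T/I$ be the ideal generated by $y_0^{k_0},\ldots,y_m^{k_m}$. It is annihilated by all $y_i$, and as a $\ZZ$-graded module
\[
L\cong\Big(K[\Delta]\oplus\bigoplus_{i=1}^mB(-|a_i|)\Big)(-k_0).
\]
Hence $L$ has a graded filtration whose factors are shifts of rings $T/(P_G,y_0,\ldots,y_m)$ with $|G|=d$. The quotient $(T/I)/L$ is filtered, by the degree in the $y_i$, by shifts of $T/(I_\Sigma,y_0,\ldots,y_m)=B$. By Lemma \ref{skeleton} it has a filtration of the same kind as $L$. This proves (a).

(b) The assumption means that $T/I$ has a multigraded pretty clean filtration. Its factors are shifts of rings $T/P$ with $P\in\Ass(T/I)$, that is, with $P=(P_G,y_0,\ldots,y_m)$ and $|G|=d$. Each factor is concentrated in a single $y$-multidegree. Taking the components in the $y$-multidegree of $y_0^{k_0}$, we obtain a clean filtration of $K[\Delta]$. So $\Delta$ is shellable by the theorem of Dress.

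(c) The $y_i$ are nilpotent in $T/I$, so they do not occur in the sets $Z$ of a Stanley decomposition. Each summand therefore lies in a single $y$-multidegree. Those in the $y$-multidegree of $y_0^{k_0}$ give a Stanley decomposition of $K[\Delta]$. Since $\depth T/I=d=\depth K[\Delta]$, the assertion follows.
\end{proof}

\begin{Corollary}\label{counter}
\leavevmode
\begin{enumerate}
\item[(a)] Over every field there is a monomial ideal $I$ such that $T/I$ is graded clean, but the multicomplex of $I$ is not shellable and $T/I$ does not satisfy Stanley's conjecture.
\item[(b)] There is a finite set of monomials which defines a graded clean ring over $\QQ$, and a ring without any pretty clean filtration over each field of characteristic $2$.
\end{enumerate}
\end{Corollary}

\begin{proof}
(a) Duval, Goeckner, Klivans and Martin \cite[Theorem 3.5 and Section 3.2]{DGKM} constructed a complex $\Delta$ which is CM over every field and not partitionable. In particular $\Delta$ is not shellable, and by \cite[Corollary 4.5]{HSY} the ring $K[\Delta]$ violates Stanley's conjecture. Apply Theorem \ref{monomial} to $\Delta$.

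(b) Let $\Delta$ be the six-vertex triangulation of the real projective plane. It is CM exactly over the fields of characteristic $\neq2$, see \cite[Section 5.3]{BH}. Construct $I$ for $\Delta$ over $\QQ$; then $T/I$ is graded clean. Now let the same monomials generate $I$ over a field $K$ of characteristic $2$. The decomposition of $T/I$ as an $S$-module remains valid, and shows that the associated primes of $T/I$ are of the form $(P_G,y_0,\ldots,y_m)$ with $|G|=3$. If $T/I$ had a pretty clean filtration, graded or not, then all its factors would be polynomial rings of dimension $3$, and $T/I$ would be CM. Its $S$-module direct summand $K[\Delta]$ would then be CM as well, a contradiction.
\end{proof}

\end{document}
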